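# Asymmetry sets the accuracy of sequential Landau-Zener ladders of Bose condensed atoms in a cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a linear detuning sweep for interacting Bose condensed atoms in a cavity. The population ladder is usually computed as a product of two-level Landau-Zener (LZ) probabilities. This assumes isolated crossings, which fails at large atom or photon number. We prove that the product still gives the whole final distribution, with total error at most $C(\sqrt\beta/E_c)(1+\ln A)$. Here $\beta$ is the sweeping rate, $E_c$ is the interaction, $A$ is the ratio of the first to the last squared gap, and $C$ is an absolute constant. The bound holds for all atom and photon numbers when the coupling obeys $g\le E_c/8$. We also obtain the leading interference correction in closed form, and use it to show that the bound is optimal, including the logarithm. The results extend to arbitrary initial cavity states and to the limit of infinitely many atoms.

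## I. Introduction

A Bose-Einstein condensate can be coupled strongly to a single cavity mode [1], so that atom-atom interaction and field quantization act together. In a Bose-Josephson system (BJS), interaction blockade splits a sweep into single-atom LZ transitions [2]. Huang *et al.* [3] showed that a cavity makes this ladder asymmetric and produces fractional steps. They computed the step heights by multiplying two-level probabilities, and compared them with numerical solutions for four atoms.

Such products also appear for interacting spins [4] and in quantum ladder climbing [5]. A related approximation has been applied to two-mode condensates [6]. The usual justification is that the spacing $E_c$ of the crossings greatly exceeds both $\sqrt\beta$ and the Rabi frequency [5]. In a cavity the largest Rabi frequency grows with the particle numbers, so the crossings eventually overlap.

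Several exact and rigorous results have appeared. Without interaction the swept model has been solved [7], while the interacting model has been studied semiclassically [8]. The principal minors of any multistate LZ scattering matrix are known [9,10], but they do not determine the step heights. Proofs of the LZ formula treat a fixed number of crossings [11], and interference between crossings has been analyzed for three levels [12]. We know of no error bound for the ladder that is uniform in the particle numbers. Two questions therefore remain: (i) how accurate is the product formula when the crossings are numerous and overlap, and (ii) what is its first correction?

In this article we answer both. Section II describes the model. Section III proves the error bound for a single excitation number. Section IV derives the interference correction and proves optimality. Section V treats multiple excitation numbers and large systems, and Sec. VI summarizes.

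## II. Model

We take the Hamiltonian of Ref. [3], with $\hbar=1$, $E_c>0$ and $\delta=\beta t$:

$$H=-\frac{\delta}{2}\hat J_z+\frac{\delta}{2}\hat a^\dagger\hat a+\frac{E_c}{2}\hat J_z^2+\frac{g}{\sqrt{N_a}}(\hat a^\dagger\hat J_-+\hat a\hat J_+).\tag{1}$$

All $N_a$ atoms are in the lower level at $t\to-\infty$. Fix the excitation number $N_e\ge1$, and put $M=\min(N_a,N_e)$ and $M'=\max(N_a,N_e)$. Let $|l\rangle$, $0\le l\le M$, be the state with $l$ excited atoms. Up to a scalar, $H=\varepsilon_{\hat l}+V$, where

$$\varepsilon_l=\frac{E_c}{2}(l-x)^2,\qquad x=\frac{\delta}{E_c}+\frac{N_a}{2},\qquad V=\sum_{k=1}^Mg_k\big(|k\rangle\langle k-1|+\text{h.c.}\big),$$

$$g_k^2=\frac{g^2}{N_a}\,k(M+1-k)(M'+1-k).\tag{2}$$

We call the coupling $g_k$ bond $k$. Its crossing occurs where $y_k=x-k+\frac12$ vanishes. Define

$$\gamma_k=\frac{g_k^2}{\beta},\qquad p_k=e^{-2\pi\gamma_k},\qquad \Lambda=\frac{E_c}{\sqrt\beta},\qquad A=\frac{\gamma_1}{\gamma_M}=\frac{M'}{M'-M+1}.$$

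The asymmetry $A$ lies between $1$ and $M$. It tends to $1$ for a classical field and equals $N_a$ when $N_e=N_a$.

By Eq. (2), $\gamma_k$ is log-concave, $\gamma_k/k$ decreases, and $\gamma_k/(M+1-k)^2$ increases. Moreover $g_k\ge g$, and

$$g_k\le(1+|k-k'|)\,g_{k'},\tag{3a}$$

$$\gamma_k\ge\tfrac12\gamma_M\min(k,M+1-k),\tag{3b}$$

$$g_{k+1}^2-2g_k^2+g_{k-1}^2=\frac{g^2}{N_a}\big[6k-2(M+M'+2)\big]\le2gg_k.\tag{3c}$$

Equation (3b) bounds both $\sum_ke^{-\gamma_k}$ and $\sum_k(1+\gamma_k)^{-2}$ by $4/\gamma_M$.

Let $f_l$ and $e_l$ be the orthonormal solutions of the Schrödinger equation that concentrate on $|l\rangle$ as $t\to-\infty$ and $t\to+\infty$, respectively. The evolving state is $\psi=f_0$.

We use one exact result, the hierarchy constraint of Sinitsyn, Lin and Chernyak [10]. For a Hamiltonian linear in time with distinct, ordered slopes $b_i$, the leading $k\times k$ minor of the scattering matrix has modulus $\exp(-\pi\sum_{i<k\le j}|H_{ij}|^2/|b_i-b_j|)$. In our case this reads, for every $E_c$,

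$$\big|\det\big(\langle e_j|f_i\rangle\big)_{0\le i,j<k}\big|^2=p_k.\tag{4}$$

## III. Landau-Zener process involving single excitation numbers

### A. Sequential population ladders and their error

Let $P_l=|\langle e_l|\psi\rangle|^2$ be the final distribution, and let $h_k=\sum_{l\ge k}P_l$ be the height of step $k$. The sequential formula of Ref. [3] is

$$h_k^{\rm s}=\prod_{i=1}^k(1-p_i),\qquad P_l^{\rm s}=p_{l+1}h_l^{\rm s}\quad(l<M),\qquad P^{\rm s}_M=h^{\rm s}_M.\tag{5}$$

**Main result.** *There is an absolute constant $C$ such that, for all $N_a$, $N_e$, $\beta$ and $0<g\le E_c/8$,*

$$D\equiv\sum_{l=0}^M|P_l-P_l^{\rm s}|\le C\,\frac{\sqrt\beta}{E_c}\,L,\qquad L=1+\ln\min\Big\{A,\;1+\frac{\beta}{g^2}\Big\}.\tag{6}$$

No upper bound on the Rabi frequencies $2g_k$ is assumed. The rest of this section proves Eq. (6).

We use units with $\beta=1$, so that $E_c=\Lambda$. The letters $C,c$ denote positive absolute constants, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

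Define the defects $d_l=P_l-p_{l+1}h_l$ for $l<M$. Then

$$P_l-P_l^{\rm s}=p_{l+1}(h_l-h_l^{\rm s})+d_l,\qquad h_{l+1}-h^{\rm s}_{l+1}=(1-p_{l+1})(h_l-h_l^{\rm s})-d_l.\tag{7}$$

Adding absolute values and summing over $l$ gives, for any probability distribution $P$,

$$D\le2\sum_l|d_l|.\tag{8}$$

Since $D\le2$, we may assume that $\Lambda/L$ exceeds a large constant. Equation (4) gives $P_0=P_0^{\rm s}=p_1$, so $D\le4\pi\gamma_1$, and we may also assume $\gamma_1\ge1/\Lambda$. Therefore

$$\min(1,\gamma_1)/\gamma_M\le e^L,\qquad 1/\gamma_M\le\Lambda e^L.\tag{9}$$

Put $\gamma_*=g_*^2=C_*(L+\ln\Lambda)$ and $\eta_*=\gamma_*/\Lambda$. The absolute constant $C_*$ is fixed in Sec. III E. Choosing the lower bound on $\Lambda/L$ afterwards makes $\eta_*$ as small as needed. Note that $\eta_*^2\le CL/\Lambda$.

Call a bond *strong* if $\gamma_k>\gamma_*$, and *weak* otherwise. By log-concavity the strong bonds form an interval $l_1<k\le l_2$. If there are none, set $l_1=l_2=M$. We treat the weak bonds using Eq. (4), and the strong bonds adiabatically.

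### B. Population flow across one bond

Let $\Pi_k=\sum_{l\ge k}|l\rangle\langle l|$. Write $O[t]$ for an operator in the Heisenberg picture. The limits of $\Pi_k[t]$ are $\Pi_k^+=\sum_{l\ge k}|e_l\rangle\langle e_l|$ and $\Pi_k^-=\sum_{l\ge k}|f_l\rangle\langle f_l|$.

Suppose that $\eta_k\equiv(1+\gamma_k)/\Lambda\le1$, and abbreviate $y=y_k$. We show that

$$\|\Pi_k^\pm-\Pi_k[t]\|_2\le C\eta_k\qquad(\pm y\ge\tfrac12),\tag{10a}$$

$$\|\Pi_k^\pm-(\Pi_k+X_1)[t]\|_2\le C\eta_k^2/y^2\qquad(\pm y\ge1),\tag{10b}$$

where $X_1=-(g_k/\Lambda y)(|k\rangle\langle k-1|+\text{h.c.})$. Thus step $k$ is built up during $|y_k|\le\frac12$, however large the distant couplings are.

Take $y>0$; the other sign is treated in the same way. Put $w=\Lambda y$, $G^2=1+\gamma_k$, and

$$\omega_{ij}=\varepsilon_i-\varepsilon_j=\Lambda(j-i)\Big(x-\frac{i+j}{2}\Big).$$

For $2\le n\le5$ define

$$(Z_n)_{ij}=\frac{[V,X_{n-1}]_{ij}}{1+\omega_{ij}^2},\qquad (X_n)_{ij}=-\omega_{ij}(Z_n)_{ij}.$$

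Each $X_n$ is real symmetric, so $[V,X_n]$ has zero diagonal. Direct substitution gives

$$\frac{d}{dt}\Big(\Pi_k+\sum_{n=1}^5X_n\Big)[t]=\Big(\sum_{n=1}^5\dot X_n+i\sum_{n=2}^5Z_n+i[V,X_5]\Big)[t].\tag{11}$$

These matrices involve only a bounded number of sites near $k$. There all couplings are at most $CG$, by Eq. (3a).

An entry of $X_n$ has $j-i\equiv n\pmod 2$. Its frequency $\omega_{ij}$ vanishes at a point with $|y|\le(n-1)/2$. This point is an integer for odd $n$ and a half-odd integer for even $n$.

Put $\nu=1+\Lambda\,\mathrm{dist}(y,\frac12\mathbb Z)$ for $y\le3$, and $\nu=w$ for $y>3$. Every frequency satisfies $1+|\omega|\ge c\nu$. Of two consecutive orders, at least one has $|\omega|\ge cw$. Since $|\dot\omega|\le5$, we obtain for $n\ge2$

$$\|X_n\|_2+\nu\big(\|\dot X_n\|_2+\|Z_n\|_2\big)\le CG^nw^{-\lceil n/2\rceil}\nu^{-\lfloor n/2\rfloor}.$$

Now integrate Eq. (11) from $t$ to $\infty$, using $\int\nu^{-2}dt\le C$. The contributions are as follows.

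- Orders $n\ge3$ and the last commutator contribute at most $C\eta_k^2/y^2$.
- Order $n=2$ contributes at most $C\eta_k$. For $y\ge1$ its frequencies exceed $cw$, and the contribution drops to $CG^2/w^2$.
- The term $\dot X_1$ is removed by adding $X'$, with $X'_{ij}=i(\dot X_1)_{ij}/\omega_{ij}$, on the left of Eq. (11). The norms of $X'$, $\dot X'$ and $[V,X']$ are at most $CG^2/w^3$, so this term contributes at most $CG^2/w^2$.

Together with $\|X_1\|_2\le C\eta_k$, these estimates prove Eq. (10).

It follows that downward transitions by two or more levels are rare. For $m=l-j\ge1$ put $B_{lj}=\|\Pi^-_{l+1}(1-\Pi^+_{j+1})\|_2$. Evaluate both projectors at $x=(l+j+1)/2$, where each of the two bonds has $|y|=m/2$. The approximations to the two factors given by Eq. (10) act on disjoint sets of sites, so their product vanishes. If both bonds have $\gamma\le4\gamma_*$, then

$$B_{l,l-1}\le C\eta_l,\qquad B_{lj}\le C\eta_*^2/m^2\quad(m\ge2).\tag{12}$$

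### C. Step heights at the weak bonds

If the transitions in Eq. (12) were absent, the scattering matrix would be a unitary Hessenberg matrix. The moduli of its entries would then be fixed by its principal minors [13], and Eq. (4) would give Eq. (5). We need a stability estimate for this fact that does not depend on $M$.

Let $I_l=\mathrm{span}(f_0,\dots,f_l)$ and $O_l=\mathrm{span}(e_l,\dots,e_M)$. Equation (4) implies $I_l\cap O_{l+1}=0$. Counting dimensions, $I_l\cap O_l$ is spanned by one unit vector $\Phi_l$. We may take $\Phi_0=\psi$. Define

$$K_l=\Pi_l^+(1-\Pi_{l+1}^-)-|\Phi_l\rangle\langle\Phi_l|.$$

This is the product of the projectors on $O_l\ominus\Phi_l$ and $I_l\ominus\Phi_l$. It vanishes for $l=0$ and $l=M$. For other $l$, taking traces gives $\|K_l\|_2=B_{l,l-1}$. Also,

$$K_l(1-\Pi_l^+)=-\big(\Pi_l^+-|\Phi_l\rangle\langle\Phi_l|\big)\,\Pi^-_{l+1}(1-\Pi^+_l),\tag{13}$$

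so $\|K_le_j\|\le B_{lj}$ for $j<l$.

By Eq. (4), the vectors $f_0,\dots,f_l,e_{l+1},\dots,e_M$ span the squared volume $p_{l+1}$. Compute this volume using a basis of $I_l$ that contains $\Phi_l$. The distance of $\Phi_l$ from $O_{l+1}$ is $|\langle e_l|\Phi_l\rangle|$. The squared volume spanned by orthonormal bases of $I_l\ominus\Phi_l$ and $O_l\ominus\Phi_l$ is $\det(1-K_l^\dagger K_l)$. Hence we have the exact relation

$$p_{l+1}=|\langle e_l|\Phi_l\rangle|^2\det(1-K_l^\dagger K_l).\tag{14}$$

The determinant lies between $1-\|K_l\|_2^2$ and $1$. We thus control $p_{l+1}$ with a small *relative* error, even when it is exponentially small.

Let $[a,b]$ be $[0,l_1]$ or $[l_2,M]$, with $a<b$. Let $\xi$ be a multiple of $\Phi_a$ with $\|\xi\|\le1$. Put $c_j=\langle e_j|\xi\rangle$ and $T_l=\sum_{j\ge l}|c_j|^2$, and note that $c_j=0$ for $j<a$. Assume $T_l\le2\pi\gamma_1$ for $l\ge1$. This holds for $\xi=\psi$, since $h_1=1-p_1$.

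For $a\le l\le b$ we have $\xi\in I_l$, and so

$$\Pi_l^+\xi=\alpha_l\Phi_l+\rho_l,\qquad \rho_l=K_l\xi=K_l(1-\Pi_l^+)\xi+K_l\rho_l,\tag{15}$$

where $\alpha_l=\langle\Phi_l|\xi\rangle$. Since $\|K_l\|\le\frac12$, Eqs. (12) and (13) give

$$\|\rho_l\|\le C\eta_l|c_{l-1}|+C\eta_*^2\sum_{m\ge2}\frac{|c_{l-m}|}{m^2}.\tag{16}$$

Both $|c_l-\alpha_l\langle e_l|\Phi_l\rangle|$ and $\sqrt{T_l}-|\alpha_l|$ are at most $\|\rho_l\|$. Equation (14) then yields, for $l<b$,

$$\big||c_l|-\sqrt{p_{l+1}T_l}\big|\le\theta_l\equiv2\|\rho_l\|+\|K_l\|_2^2|c_l|.\tag{17}$$

Let $\|\theta\|$ be the Euclidean norm of $(\theta_a,\dots,\theta_b)$, and let $\mathcal N^2=\sum_{l=a}^{b-1}\eta_{l+1}^2|c_l|^2$. Equation (16) gives

$$\|\theta\|\le C\mathcal N+C\eta_*^2.$$

The terms with $\gamma_{l+1}\le L$ contribute at most $2L/\Lambda$ to $\mathcal N$. In the other terms we insert Eq. (17). By Eqs. (3b) and (9),

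$$\sum_{\gamma_{l+1}>L}(1+\gamma_{l+1})^2p_{l+1}T_l\le C+Ce^{-L}\frac{\min(1,\gamma_1)}{\gamma_M}\le C.$$

Thus $\mathcal N\le CL/\Lambda+C\eta_*\|\theta\|$. As $\eta_*$ is small, we conclude that $\|\theta\|\le CL/\Lambda$. Equation (17) and the Cauchy-Schwarz inequality now give

$$\sum_{l=a}^{b-1}\big||c_l|^2-p_{l+1}T_l\big|+\|\rho_b\|\le CL/\Lambda.\tag{18}$$

### D. Gap and variance of the relative atom number

At the strong bonds the crossings may overlap, so we need the gap of the full Hamiltonian. Let $\phi$ be the instantaneous ground state, with energy $\mathcal E$, gap $\Delta$, and standard deviation $\sigma$ of $\hat l$. We show that

$$\Delta\ge\min\big(z,\sqrt{\Lambda z/2}\big),\qquad \sigma\le1+\frac{4\Delta}{\Lambda},\qquad z\equiv\min_k\Big(\Lambda y_k^2+\frac{g_k}{2}\Big).\tag{19}$$

The argument combines a sum rule with the monotonicity method for birth-death chains [14]. Direct computation gives

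$$[H,[H,\hat l]]+\tfrac\Lambda2[H,\hat l]=-\Lambda(\hat l-x)V-2(\gamma_{\hat l+1}-\gamma_{\hat l}).$$

Take the matrix element between the first excited state $\phi'$ and $\phi$, using $V\phi=(\mathcal E-\varepsilon_{\hat l})\phi$:

$$\Delta\big(\Delta+\tfrac\Lambda2\big)\langle\phi'|\hat l|\phi\rangle=\langle\phi'|R(\hat l)|\phi\rangle,\qquad R(l)=\Lambda(l-x)(\varepsilon_l-\mathcal E)-2(\gamma_{l+1}-\gamma_l).\tag{20}$$

A trial state on bond $k$ shows that $\mathcal E\le\frac12(\varepsilon_k+\varepsilon_{k-1})-g_k$. With Eq. (3c) and $g\le\Lambda/8$, this gives

$$R(k)-R(k-1)\ge\Lambda^2y_k^2+\Lambda g_k-4gg_k\ge\Lambda\big(\Lambda y_k^2+g_k/2\big).\tag{21}$$

After the sign change $|l\rangle\to(-1)^l|l\rangle$, $\phi$ is positive and $\phi'$ changes sign once. Summing the eigenvalue equations shows that $F_l=\phi'_l/\phi_l$ obeys

$$g_k\phi_k\phi_{k-1}(F_k-F_{k-1})=\Delta\sum_{l\ge k}\phi'_l\phi_l.$$

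The right side has a fixed sign, which we take positive. Hence $F$ is a constant plus a positive combination of step functions $1_{l\ge n}$. The matrix elements in Eq. (20) are covariances with $F$ under the distribution $\phi_l^2$.

For one step function, draw $l$ and $l'$ independently from $\phi^2$, conditioned on $l'<n\le l$, and put $m=l-l'$. The ratio of the two covariances is $\mathbb E[R(l)-R(l')]/\mathbb E m$. By Eq. (21), $R(l)-R(l')$ is at least $\Lambda zm$, and also at least $\Lambda^2(m^3-m)/12$.

We have $\mathbb Em^3\ge\mathbb Em\,\mathbb Em^2$. Further, $\mathbb Em^2$ is the sum of the two conditional variances and the squared difference of the conditional means, so it is at least $\sigma^2$. Therefore

$$\Delta(\Delta+\Lambda/2)\ge\max\big\{\Lambda z,\;\Lambda^2(\sigma^2-1)/12\big\},$$

which implies Eq. (19).

### E. Adiabatic passage through the strong bonds

Suppose $l_1<l_2$. We show that $\Phi_{l_1}$ and $\Phi_{l_2}$ agree, up to a phase, within $C\eta_*^2$. Complex time is the standard tool for exponential adiabatic estimates [15]. The version below involves only $\Delta$ and $\sigma$, and not the size of the system.

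Let $J$ be the interval $l_1-2\le x\le l_2+2$. Extend it to $-\infty$ if $l_1<2$, and to $+\infty$ if $l_2>M-2$. Equation (3a) gives $z\ge g_*/8$ on $J$. By Eq. (19), $\Delta\ge g_*/8$ there, and the constant $Y=g_*/160$ satisfies $Y\sigma\le\Delta/4$.

For each $t$ in $J$, let $\Psi_t$ be the solution that equals $\phi(t)$ at the complex time $t+iY$. Follow it along $t+is$ from $s=Y$ down to $s=0$, and write it as a multiple of $\phi+u$ with $u\perp\phi$. With $Q=1-|\phi\rangle\langle\phi|$ and $\chi=Q\hat l\phi$, so that $\|\chi\|=\sigma$, we find

$$-\partial_su=-(H-\mathcal E)u+is\big[Q(\hat l-\langle\hat l\rangle)u+\chi-\langle\chi|u\rangle u\big].$$

The first term in the bracket does not change $\|u\|$. Hence

$$-\partial_s\|u\|\le-\Delta\|u\|+s\sigma(1+\|u\|^2).$$

It follows that $\|u\|\le1$ throughout, and that $\|u\|\le2\sigma/\Delta^2$ at $s=0$. The linearized equation contracts variations of $u$ at a rate of at least $\Delta-2Y\sigma\ge\Delta/2$.

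At the time $t+iY$, the solution $\partial_t\Psi_t$ equals $\dot\phi+iH(t+iY)\phi$. Its component orthogonal to $\phi$ has norm at most $\sigma(Y+1/\Delta)$. The total angle through which the ray of $\Psi_t$ moves is therefore at most

$$\int_J\sigma\Big(Y+\frac1\Delta\Big)e^{-\Delta Y/2}dt\le Ce^{-c\gamma_*}\int_J\frac{dt}{(1+z)^5}\le Ce^{-c\gamma_*}\Lambda\sum_k\frac1{(1+\gamma_k)^2}.$$

In the first step we used $\Delta Y/4\ge\max(c\gamma_*,\Delta)$ and Eq. (19). In the second we bounded $(1+z)^{-5}$ by $C\sum_k(1+\gamma_k)^{-2}(1+y_k^2)^{-1}$. By Eq. (9) the result is at most $C\Lambda^2e^{L-c\gamma_*}$. We fix $C_*$ so that this is at most $C/\Lambda^2$.

At integer $x$, Eq. (19) gives $2\sigma/\Delta^2\le C/\Lambda^2$, and this ratio vanishes as $x\to\pm\infty$. So there is one normalized solution $\Psi$ that lies within $C/\Lambda^2$ of the ground state, up to a phase, at all integer or infinite points of $J$.

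Let $l$ be $l_1$ or $l_2$, with $0<l<M$, and let $x=l\pm2$ lie in $[0,M]$. Equation (3a) gives $g_k\le Cg_*(1+|k-x|)$. Hence $H$, restricted to any set of sites other than $x$, is at least $\Lambda/4$, whereas $\mathcal E\le0$. Inverting this restriction shows that $\phi$ has norm at most $Cg_*/\Lambda$ away from site $x$. A second inversion bounds its norm at distance two or more by $C(g_*/\Lambda)^2$.

Apply Eq. (10b) to bond $l$ at $x=l+2$, and to bond $l+1$ at $x=l-2$. We obtain

$$\|(1-\Pi_l^+)\Psi\|+\|\Pi^-_{l+1}\Psi\|\le C\eta_*^2.$$

If $l\pm2$ lies outside $[0,M]$, use $x=\pm\infty$ instead. This also covers $l=0$ and $l=M$, where the other term is zero.

Thus $\Psi=\langle\Phi_l|\Psi\rangle\Phi_l+K_l\Psi+O(\eta_*^2)$. Since $K_l\Phi_l=0$ and $\|K_l\|\le\frac12$, the vector $\Psi$ is within $C\eta_*^2$ of a multiple of $\Phi_l$. This holds for both $l_1$ and $l_2$, which proves the claim.

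### F. The complete ladder

If there are no strong bonds, Eq. (18) with $\xi=\psi$ and Eq. (8) prove Eq. (6).

Otherwise, replace the component $\Pi_{l_1}^+\psi=\alpha_{l_1}\Phi_{l_1}+\rho_{l_1}$ of $\psi$ by a multiple $\xi$ of $\Phi_{l_2}$ with $\|\xi\|^2=h_{l_1}$. The new vector is normalized. For a suitable phase it differs from $\psi$ by at most $CL/\Lambda$, by Eq. (18) and Sec. III E. Also $h_{l_1}\le2\pi\gamma_1$, because either $l_1\ge1$ or $\gamma_1>\gamma_*$.

The defects of the new vector with $l<l_1$ are those of $\psi$, and its defects with $l\ge l_2$ are those of $\xi$. Both sets are bounded by Eq. (18). The remaining ones have total modulus at most

$$\sum_{l_1<k\le l_2}p_k\le4e^{-\gamma_*}/\gamma_M\le C/\Lambda.$$

Equation (8) completes the proof of Eq. (6).

## IV. Interference between sequential transitions

### A. Leading correction to the step heights

Now fix $N_a$, $N_e$ and all $\gamma_k$, and let $\Lambda\to\infty$. We have $d_0=0$, and for $1\le l<M$ we show that

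$$d_l=\frac{4\sqrt\pi}{\Lambda}\sqrt{\gamma_l\gamma_{l+1}(1-p_{l+1})P^{\rm s}_{l-1}P^{\rm s}_l}\;\cos\Theta_l+o(\Lambda^{-1}),\tag{22}$$

$$\Theta_l=\frac{\Lambda^2}{4}+(\gamma_l+\gamma_{l+1})\ln\frac{\Lambda^2}{2}-(\gamma_{l-1}+\gamma_{l+2})\ln\frac32+\varphi_l+\varphi_{l+1}+\frac\pi4.$$

Here $\varphi_k=\arg\Gamma(1-i\gamma_k)$ and $\gamma_0=\gamma_{M+1}=0$. By Eq. (7), the corrected step heights are

$$h_k=h_k^{\rm s}-\sum_{l=1}^{k-1}d_l\prod_{i=l+2}^k(1-p_i).$$

The correction comes from the two-atom transition $l-1\to l+1$, which interferes with the sequential path.

To derive it, take $\xi=\psi$ in Sec. III C. Equations (14) and (15) give $p_{l+1}h_l=|c_l-\langle e_l|\rho_l\rangle|^2+O(\Lambda^{-2})$. With Eq. (13), this becomes

$$d_l=-2\,\mathrm{Re}\big[c_l^*\langle e_l|\Pi_{l+1}^-(1-\Pi_l^+)|\psi\rangle\big]+O(\Lambda^{-2}).\tag{23}$$

We evaluate this expression at the time $t_0$ when $x=l$.

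In Eq. (11), apart from $X_1$, only the entry $(l-1,l+1)$ of order $n=2$ and its transpose contribute more than $O(\Lambda^{-2})$. For both bonds $l$ and $l+1$, this entry of $[V,X_1]$ equals $\lambda=2g_lg_{l+1}/\Lambda$ at $t_0$.

For bounded $\tau=t-t_0$, all bonds are detuned by about $\Lambda/2$ or more. The operator $|l-1\rangle\langle l+1|$ therefore only acquires the phase $e^{i\tau^2}$, up to $o(1)$. The integrand is bounded by $O(\lambda)/(1+\tau^2)$. By dominated convergence, its contribution to $\Pi_l^+$ is

$$\lambda\int_0^\infty\Big[\frac{i}{1+4\tau^2}-\frac{d}{d\tau}\frac{2\tau}{1+4\tau^2}\Big]e^{i\tau^2}d\tau=i\lambda\int_0^\infty e^{i\tau^2}d\tau.$$

The contribution to $\Pi_{l+1}^-$ is likewise $-i\lambda\int_{-\infty}^0e^{i\tau^2}d\tau$. The $X_1$ terms drop out of the product, leaving

$$(1-\Pi_l^+)\Pi_{l+1}^-=\sqrt\pi\,\lambda\,e^{-i\pi/4}\,|l-1\rangle\langle l+1|+o(\Lambda^{-1}).\tag{24}$$

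It remains to find $\psi$ and $e_l$ at $t_0$ up to $o(1)$. By Eq. (10a), $\psi$ is concentrated on sites $\le l$ and $e_l$ on sites $\ge l$. Thus $c_l=\langle l|e_l\rangle^*\psi_l+o(1)$.

Within a time $\sqrt\Lambda$ of a crossing, one integration by parts removes the adjacent bonds with error $O(\Lambda^{-1/2})$. There the two-level solution applies [16]. For detuning $\tau$ across bond $k$, the solution $(a,b)$ that starts on site $k-1$ obeys

$$ba^*\simeq\sqrt{p_k(1-p_k)}\,\exp i\Big(\frac{\tau^2}{2}+2\gamma_k\ln\tau+\varphi_k-\frac{3\pi}{4}\Big)\qquad(\tau\to\infty).$$

The solution that ends on site $k-1$ is $(a(-\tau),-b(-\tau))$.

Outside these windows, over times of order $\Lambda$, the amplitude $\psi_j$ rotates at the shifted energy $\varepsilon_j+\sum_\pm V_{j,j\pm1}^2/\omega_{j,j\pm1}$, up to $o(1)$. To see this, differentiate $\psi_j+\sum_\pm V_{j,j\pm1}\psi_{j\pm1}/\omega_{j,j\pm1}$. The remainders $O(\omega_{j,j\pm1}^{-2})$ integrate to $O(\Lambda^{-1/2})$. After one integration by parts, the second-neighbor terms are bounded by a constant times

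$$\int\frac{dt}{|\omega_{j,j\pm1}|(1+|\omega_{j,j\pm2}|)}=O\Big(\frac{\ln\Lambda}{\Lambda}\Big),$$

because $|\omega_{j,j\pm2}-2\omega_{j,j\pm1}|=\Lambda$.

By Eq. (10a), at $x=l-1$ the state $\psi$ has weight $h_{l-1}$ on site $l-1$ and none on site $l$, up to $o(1)$. Similarly, $e_l$ is concentrated on site $l$ at $x=l+1$. Propagating both to $t_0$ gives

$$\psi_l\psi_{l-1}^*\simeq h_{l-1}\sqrt{p_l(1-p_l)}\;e^{i\Xi_-},\qquad \langle l+1|e_l\rangle\langle l|e_l\rangle^*\simeq-\sqrt{p_{l+1}(1-p_{l+1})}\;e^{i\Xi_+},$$

$$\Xi_-=\tfrac{\Lambda^2}{8}+2\gamma_l\ln\tfrac\Lambda2+\gamma_{l+1}\ln2-\gamma_{l-1}\ln\tfrac32+\varphi_l-\tfrac{3\pi}{4},$$

$$\Xi_+=\tfrac{\Lambda^2}{8}+2\gamma_{l+1}\ln\tfrac\Lambda2+\gamma_l\ln2-\gamma_{l+2}\ln\tfrac32+\varphi_{l+1}-\tfrac{3\pi}{4}.$$

Inserting these and Eq. (24) into Eq. (23), with $h_{l-1}=h^{\rm s}_{l-1}+o(1)$, gives Eq. (22).

### B. Optimality of the error bound

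*For every $N_a,N_e$ with $M\ge2$, there is a value of $g/\sqrt\beta$ such that*

$$\limsup_{\Lambda\to\infty}\Lambda D\ge c\,(1+\ln A).\tag{25}$$

Thus neither the power of $\Lambda$ nor the logarithm of $A$ in Eq. (6) can be improved.

Whenever $\sum_{k\le n}p_k\le1$, Eq. (7) gives $\sum_{l<n}|d_l|\le2D$. The average of $|\cos\Theta_l|$ over $\Lambda\in[\Lambda_0,2\Lambda_0]$ tends to $2/\pi$ as $\Lambda_0\to\infty$. Hence

$$\limsup_{\Lambda\to\infty}\Lambda D\ge c\sum_{l=1}^{n-1}\sqrt{\gamma_l\gamma_{l+1}(1-p_{l+1})P^{\rm s}_{l-1}P^{\rm s}_l}.\tag{26}$$

For bounded $A$, choose $\gamma_1=1$ and $n=2$. Since $\frac14\le\gamma_2\le4$, Eq. (25) follows.

For large $A$, choose $\gamma_1=A^{1/2}$, so that $\gamma_M=A^{-1/2}$. All bonds with $\gamma_k\le\ln A$ then lie on the descending side of the sequence $\gamma_k$.

If $\gamma_k\ge1$, Eq. (3a) gives $M+1-k\ge A^{1/4}$. The monotonicity of $\gamma_k/(M+1-k)^2$ then gives $\gamma_{k+1}\ge(1-2A^{-1/4})\gamma_k$. So at least $cA^{1/4}/\ln A$ bonds have $0\le\gamma_k-\frac1{50}\ln A\le1$. Their probabilities $p_k$ sum to more than $1$, because $2\pi/50<1/4$.

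Let $n$ be the largest index with $\sum_{k\le n}p_k\le\frac12$. It follows that $\gamma_k\ge\frac1{50}\ln A$ for all $k\le n+1$, so each such $p_k$ is small. The bonds with $\gamma_k>\ln A$ contribute at most $4A^{-1/2}$ to $\sum p_k$. Hence the indices $l<n$ with $\gamma_l\le\ln A$ satisfy $\sum p_l\ge\frac13$.

For each of these indices, $h_l^{\rm s}\ge\frac12$ and $p_{l+1}\ge p_l$. Its term in Eq. (26) is therefore at least $c\,p_l\ln A$. This proves Eq. (25).

## V. Landau-Zener dynamics involving multiple excitation numbers and large systems

### A. Fractional steps for any cavity state

Let the cavity start in any pure or mixed state, with photon-number probabilities $W_{N_e}$. The excitation sectors evolve independently, and $A\le N_a$ in each. For $g\le E_c/8$, averaging Eq. (6) gives

$$\Big|h_k-\sum_{N_e\ge k}W_{N_e}\prod_{i=1}^k\big(1-p_i^{(N_e)}\big)\Big|\le C\frac{\sqrt\beta}{E_c}\Big[1+\ln\min\Big(N_a,\,1+\frac{\beta}{g^2}\Big)\Big].\tag{27}$$

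The same bound holds for the total error in the joint distribution of photons and excited atoms. Poisson weights give the fractional steps of Ref. [3], now with an error bound independent of the mean photon number.

### B. Adiabaticity condition

Equation (4) and unitarity give $|\langle e_M|f_M\rangle|^2=p_M$, and hence $P_M\le1-p_M$. Combining this with Eqs. (3b) and (6), we find

$$e^{-2\pi\gamma_M}\le1-P_M\le\frac{2}{e^{\pi\gamma_M}-1}+C\frac{L}{\Lambda}.$$

For $\Lambda\gg L$, the transfer is therefore nearly complete if and only if $\beta\ll g^2M(|N_a-N_e|+1)/N_a$.

### C. Large atom numbers and classical fields

Let $N_e=N_a=N\to\infty$ at fixed $\beta$ and $g\le E_c/8$. The largest coupling grows as $gN$, so almost all crossings overlap. Nevertheless, Eq. (6) is uniform in $N$.

With $q=e^{-2\pi g^2/\beta}$, dominated convergence shows that the sequential distribution of the number $j$ of unabsorbed photons tends to

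$$q^{j^2}\prod_{i>j}\big(1-q^{i^2}\big).\tag{28}$$

The exact distribution is asymptotically within $C\Lambda^{-1}[1+\ln(1+\beta/g^2)]$ of this one. For large $\Lambda$, all photons are thus absorbed with a probability that stays positive as $N\to\infty$. Without interaction, the exact solution [7] gives the probability $\prod_{k=1}^N(1-q^{k/N})$, which vanishes exponentially in $N$.

The proof also applies to the BJS, where $g_k^2=\Omega^2k(N_a+1-k)$. Equations (3a) and (3b) hold, the second difference in Eq. (3c) is negative, and $A=1$. Hence $D\le C\sqrt\beta/E_c$ for every atom number and every Josephson coupling.

## VI. Summary and Discussions

In summary, we have determined how accurately the sequential LZ formula describes Bose condensed atoms in a cavity. Its worst-case error is of order $(\sqrt\beta/E_c)(1+\ln A)$, and it remains valid when the crossings overlap. The asymmetry of the ladder is the only way in which the particle numbers enter the bound. The leading error is the interference term of Eq. (22).

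The results have some limits. We have not optimized the constant $C$, and Eq. (22) is the better guide to the actual error at fixed couplings and large $\Lambda$. The condition $g\le E_c/8$ enters only in Eq. (21). It can be dropped when $M'\ge2M-2$, but we have not removed it for more closely matched atom and photon numbers. Photon loss and attractive interactions are not covered.

## References

[1] F. Brennecke *et al.*, Nature **450**, 268 (2007); Y. Colombe *et al.*, Nature **450**, 272 (2007).

[2] C. Lee, L.-B. Fu, and Y. S. Kivshar, EPL **81**, 60006 (2008); P. Cheinet *et al.*, Phys. Rev. Lett. **101**, 090404 (2008).

[3] J. Huang, P. Gong, X. Qin, H. Zhong, and C. Lee, Phys. Rev. A **94**, 023618 (2016).

[4] D. A. Garanin, arXiv:cond-mat/0302107.

[5] G. Marcus, L. Friedland, and A. Zigler, Phys. Rev. A **69**, 013407 (2004); I. Barth, L. Friedland, O. Gat, and A. G. Shagalov, arXiv:1104.3296.

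[6] D. Witthaut, E. M. Graefe, and H. J. Korsch, arXiv:quant-ph/0602163.

[7] N. A. Sinitsyn and F. Li, Phys. Rev. A **93**, 063859 (2016); C. Sun and N. A. Sinitsyn, arXiv:1606.08430.

[8] V. G. Sadhasivam, F. Suzuki, B. Yan, and N. A. Sinitsyn, arXiv:2403.09291.

[9] S. Brundobler and V. Elser, J. Phys. A **26**, 1211 (1993); B. E. Dobrescu and N. A. Sinitsyn, J. Phys. B **39**, 1253 (2006).

[10] N. A. Sinitsyn, J. Lin, and V. Y. Chernyak, Phys. Rev. A **95**, 012140 (2017), arXiv:1609.06285.

[11] G. A. Hagedorn, Commun. Math. Phys. **136**, 433 (1991); A. Joye, Asymptotic Anal. **9**, 209 (1994); T. Watanabe and M. Zerzeri, arXiv:1909.03933.

[12] S. S. Ivanov and N. V. Vitanov, arXiv:0711.4298; M. N. Kiselev, K. Kikoin, and M. B. Kenmoe, arXiv:1305.4588; Y. B. Band and Y. Avishai, arXiv:1812.05474.

[13] W. B. Gragg, J. Comput. Appl. Math. **46**, 183 (1993).

[14] M.-F. Chen, *Eigenvalues, Inequalities, and Ergodic Theory* (Springer, London, 2005).

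[15] A. Joye and C.-E. Pfister, Commun. Math. Phys. **140**, 15 (1991); G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).

[16] C. Zener, Proc. R. Soc. London A **137**, 696 (1932); O. V. Ivakhnenko, S. N. Shevchenko, and F. Nori, arXiv:2203.16348.
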